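\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Approximation Schemes for Scheduling Chains on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give polynomial-time approximation schemes (PTASs) for scheduling chains of jobs without preemption on machines of different speeds, both for the makespan and for the total weighted completion time. The number of machines, their speeds, and the lengths of the chains are arbitrary. For the makespan, the best ratio previously known was 2, obtained by Woeginger in 2000. Both problems are strongly NP-hard, so the schemes settle their approximability. The main step is to show that some near-optimal schedule cuts every chain into a constant number of blocks, each run without interruption on one machine. Randomly shifting the chains in time gives such a schedule fractionally. We make it integral for all but the smallest chains, by one of two arguments depending on how the total speed grows as slower machines are added. Enumeration and linear programming then find the schedule.
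\end{abstract}

\section{Introduction}

Precedence-constrained scheduling asks how to run dependent jobs on parallel machines. On \emph{related} machines, a job of size $p_j$ takes time $p_j/s$ on a machine of speed $s$. We study the most basic form of dependence, in which the jobs are partitioned into \emph{chains} and a job may start only after its predecessor in the chain is complete. Jobs cannot be interrupted, but the jobs of a chain may use different machines. A chain thus models a computation that can be suspended or migrated only at given checkpoints.

Let $C_j$ be the completion time of job $j$. The two standard problems are {\sc Minimum Makespan}, written $Q|\mathrm{chains}|C_{\max}$, which minimizes $\max_j C_j$, and {\sc Minimum Weighted Completion Time}, written $Q|\mathrm{chains}|\sum w_jC_j$, which minimizes $\sum_j w_jC_j$ for given weights $w_j\geq 0$.

\subsection{Main Contributions}

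We give a deterministic PTAS for each problem, with the machines part of the input.

\begin{theorem}\label{thm:makespan}
For every $\ep>0$, {\sc Minimum Makespan} for chains on related machines has a polynomial-time $(1+\ep)$-approximation algorithm. This remains true if the jobs have release dates.
\end{theorem}

\begin{theorem}\label{thm:sum}
For every $\ep>0$, {\sc Minimum Weighted Completion Time} for chains on related machines has a polynomial-time $(1+\ep)$-approximation algorithm.
\end{theorem}

As far as we know, Theorem~\ref{thm:sum} is new even for identical machines and unit weights. Both theorems follow from one result about general costs (see Sections~\ref{sec:makespan} and~\ref{sec:sum}). A \emph{partial schedule} processes a prefix of each chain and rejects the other jobs, for which we set $C_j=\infty$. Its makespan refers to the processed jobs only. We write $x^+=\max\{x,0\}$.

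\begin{theorem}\label{thm:main}
For every $\ep>0$ there is a polynomial-time algorithm for the following task. The input consists of chains, related machines, a horizon $T>0$, and for each job a nondecreasing function $f_j:[0,\infty]\to[0,\infty)$ that can be evaluated in polynomial time. The output is a partial schedule of makespan at most $(1+\ep)T$ such that
\[
\sum_j f_j\big((C_j-\ep T)^+\big)\leq\sum_j f_j(C^*_j)
\]
for every partial schedule $C^*$ of makespan at most $T$.
\end{theorem}

Section~\ref{sec:overview} defines a class of coarse solutions. Section~\ref{sec:horizon} shows that this class contains a near-optimal solution and that it can be searched in polynomial time.

\subsection{Related Work}

For arbitrary precedence constraints on related machines, Chudak and Shmoys~\cite{cs} gave $O(\log m)$-approximations for both objectives, where $m$ is the number of machines. Li~\cite{li} improved the ratio to $O(\log m/\log\log m)$. For the makespan of chains, Chekuri and Bender~\cite{cb} obtained the ratio 6, and Woeginger~\cite{woeginger} lowered it to 2. Jansen and Solis-Oba~\cite{js} gave approximation schemes for restricted cases. Theorem~\ref{thm:makespan} needs no restriction.

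For weighted completion time on identical machines, a 2-approximation is known for in-trees, and hence for chains~\cite{cmns}. Without precedence constraints, related machines admit a PTAS for the makespan~\cite{hs} and for weighted completion time~\cite{ck}.

With chains, both objectives are strongly NP-hard on two identical machines~\cite{dly}, so there is no fully polynomial scheme unless P${}={}$NP. On related machines the makespan problem is strongly NP-hard even for unit jobs~\cite{kpt}, whereas its preemptive version is solvable in polynomial time~\cite{gs}.

Several of our tools are known from other settings. Random delays come from packet routing and shop scheduling~\cite{lmr,ssw}. Becker and Paul~\cite{bp} coarsen vehicle routes in trees by giving each small cluster to one of the vehicles that shared it, and Lemma~\ref{lem:smooth} has a randomized step of this kind. Lemma~\ref{lem:few} uses a gap in the job lengths~\cite{sw} and a decomposition into matchings~\cite{ll}. Our rounding counts fractional variables at a vertex, as in~\cite{lst,gz}. The restarts in Section~\ref{sec:sum} are due to Sitters~\cite{sitters}.

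\section{Preliminaries}

There are $n$ jobs and $m$ machines. We assume that $1/\ep$ is an integer and at least $100$, and we prove Theorem~\ref{thm:main} with $O(\ep)$ in place of $\ep$. A \emph{constant} may depend on $\ep$ but not on the instance, while $O(\cdot)$ hides only absolute factors.

Scale so that $T=1$ and the largest speed is $1$. Round each speed up to one of the values $s_i=(1+\ep)^{-i}$, $i\geq0$. This is undone at the end by stretching time by $1+\ep$. The $m_i$ machines of speed $s_i$ form \emph{class} $i$, and
\[
U_i=\sum_{k\leq i}m_ks_k\geq1
\]
is the total speed of classes $0,\dots,i$. Let $U_{-1}=0$. Blocks and capacities below refer only to nonempty classes.

We use the following form of the Chernoff bound. If $\Lambda$ is a sum of independent random variables in $[0,1]$ and $x>0$, then
\begin{equation}\label{eq:chernoff}
\Pr[\Lambda\geq\E\Lambda+x]\leq\exp\big(-x^2/(2\E\Lambda+x)\big).
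\end{equation}

\section{Overview of the Scheme}\label{sec:overview}

The usual approach rounds long jobs to a time grid and treats short jobs as divisible. It needs a range of intermediate lengths whose jobs can be neglected. Here there may be no such range: every length can be essential to some chain that has no time to spare.

We instead shift each chain by a small random amount. This smooths its expected use of each class over time, so that its short jobs can be regrouped into a few blocks almost for free. The result is a fractional schedule. Very small chains may stay fractional, because the few that survive linear programming can be run on the fastest machine. The difficulty is to make the other chains integral. Independent sampling works wherever many machines are left spare, and most of the proof goes into creating spare machines. A constant number of chains remain, and for these a negligible range of lengths does exist.

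\subsection{Plans}

A \emph{grid} consists of a number $\delta$ and, for each class $i$, a multiple $D_i$ of $\delta$, where $1/\delta$ and $1/D_i$ are integers. It divides $[0,2)$ into half-open \emph{slots} of length $\delta$, and for class $i$ into \emph{periods} of length $D_i$.

A \emph{plan} for a chain accepts a prefix of the chain. The total size $P$ of this prefix is the \emph{size} of the plan. The plan cuts the prefix into a possibly empty \emph{head} followed by nonempty \emph{blocks} of consecutive jobs. Each block receives a class and a time interval. The intervals are disjoint, follow the order of the chain, and end by time $1+25\ep$. The \emph{duration} $d$ of a block on class $i$ is its size divided by $s_i$. There are two kinds of blocks.
\begin{itemize}
\item A \emph{private} block has an interval made of one or more slots. It puts \emph{load} $1$ on class $i$ throughout that interval.
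\item A \emph{shared} block has $d\leq\ep D_i$, and its interval is a period of class $i$. It puts load $d/D_i$ on class $i$ throughout that period.
\end{itemize}
The \emph{overrun} of a plan is the size of its head plus the total amount by which the durations of its private blocks exceed the lengths of their intervals.

Let $e_j$ be the end of the interval of the block containing $j$. Set $e_j=0$ in the head and $e_j=\infty$ for rejected jobs. The \emph{cost} of the plan is $\sum_j f_j((e_j-25\ep)^+)$, summed over the chain.

\subsection{Coarse Solutions}

A plan is \emph{early} if it has no blocks and $P\leq\ep$. If $P>0$, its \emph{level} is the $\ell\geq0$ with $\ep s_{\ell+1}<P\leq\ep s_\ell$. Given $\eta>0$, a plan with at least one block is \emph{regular} if every block has size at least $\eta P$, every private block fits in its interval, and the size of the head is at most $\ep$ times that of the first block.

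The \emph{vector} of an early or regular plan has a coordinate for each pair of a class and a slot, holding the load there. It also has a coordinate for each level, in which an early plan of that level records its size. Durations in a regular plan are at most $2$, so it uses only speeds of at least $\eta P/2$. Hence all early and regular plans of size at least $P$ together use at most
\[
N(P)=(2/\delta+1)\cdot|\{i\geq0:s_i\geq\eta P/2\}|
\]
coordinates. Since $N(P)$ grows logarithmically in $1/P$, we can fix $\gamma=\gamma(\delta,\eta)>0$ with
\begin{equation}\label{eq:gamma}
\sum_{k\geq0}2^{-k}\gamma\,N(2^{-k-1}\gamma)\leq\ep .
\end{equation}
A plan is \emph{big} if its size exceeds $\gamma$, and \emph{small} otherwise.

A \emph{coarse solution} specifies a grid, a value $\eta$, and integer \emph{capacities} $0\leq b_i(t)\leq n+m$ that are constant on slots. It names some \emph{special} chains and gives each an arbitrary plan. Every other chain receives a probability distribution over early and regular plans. We require the following.
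\begin{itemize}
\item[(C1)] The expected total load on class $i$ at time $t$ is at most $b_i(t)$.
\item[(C2)] The \emph{excess} $\sum_{i:\,b_i\not\equiv m_i}\int_0^2(b_i(t)-m_i+1)^+\,dt$ is at most $\ep$.
\item[(C3)] For every $\ell$, the non-special early plans of level at most $\ell$ have expected total size at most $\ep U_\ell$.
\item[(C4)] The special chains have total overrun at most $2\ep$.
\item[(C5)] Every big plan has probability $0$ or $1$.
\end{itemize}
The cost of the solution is the expected total cost of its plans. It is \emph{$B$-bounded} if $1/\delta$, $1/\eta$ and the number of special chains are integers of at most $B$, and all classes $i>B$ have $b_i\equiv m_i$ and a common period length.

\subsection{Realization Lemma}

\begin{lemma}\label{lem:realize}
Suppose that every chain has a single plan, the non-special plans are early or regular, (C1)--(C3) hold, and the special chains have total overrun at most $4\ep$. Then a schedule of the accepted jobs with $C_j\leq e_j+O(\ep)$ can be found in polynomial time.
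\end{lemma}

\begin{proof}
For now, ignore the heads and shorten each private block that does not fit. For each class $i$ and period with total shared load $z$, open $\lceil z\rceil$ \emph{containers} with that period as their interval. Greedy packing puts the shared blocks into them with total duration at most $(1+\ep)D_i$ each. Call the containers and private blocks \emph{items}. As $b_i(t)$ is an integer, at most $b_i(t)$ items of class $i$ contain time $t$. Stretch time by $1+\ep$, so that the contents of every item fit.

Assign the items to machines in order of start time. Suppose that the next item has class $i$ and starts at $t$, and that all $m_i$ machines are occupied, the first becoming free at $t+x$. Then move all items assigned so far, in all classes, earlier by $x$, and use the freed machine. Items with disjoint intervals keep their order, so precedence is respected.

To bound the total movement, let $n_i(u)$ count the items of class $i$, assigned or not, that currently contain $u$. Let
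\[
\Phi=\sum_{i:\,b_i\not\equiv m_i}\int_t^\infty(n_i(u)-m_i+1)^+\,du .
\]
Initially $\Phi\leq(1+\ep)\ep$. Assigned items start by time $t$, so no move increases $n_i(u)$ for any $u\geq t$. A move caused by class $i$ requires $n_i(t)>m_i$, so that class appears in $\Phi$. On $[t,t+x)$ its count is at least $m_i$ before the move and then drops by at least one. Thus $\Phi$ falls by at least $x$, and the total movement is $O(\ep)$. Shift everything later by this total.

Next restore each shortened block, delaying all items that start at or after its end by the time added. The total delay is at most $4\ep$.

Finally, run all heads in an initial phase of length $O(\ep)$. The heads of special chains go on a fastest machine. The head of a regular plan goes on the machine of its first block, which adds an $\ep$ fraction to the work of that machine. Take the remaining early plans by nonincreasing size. Put a plan of level $\ell$ on a machine of class at most $\ell$ that has so far received less than $\ep$ time of early plans. Such a machine exists by (C3), and no machine receives more than $2\ep$.
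\end{proof}

\section{Scheduling Within a Horizon}\label{sec:horizon}

In this section we prove Theorem~\ref{thm:main}. Fix a partial schedule $C^*$ of makespan at most $1$. The \emph{size} $P_c$ of chain $c$ now means the size of its prefix processed in $C^*$. Chains with $P_c=0$ receive the empty plan and are ignored in the analysis.

\subsection{Structure Theorem}

\begin{theorem}\label{thm:structure}
There is a constant $B$ such that some $B$-bounded coarse solution has cost at most $\sum_jf_j(C_j^*)$.
\end{theorem}

We construct the solution from a \emph{reference schedule}, in which each job completes by $C_j^*+\ep$. This is $C^*$ itself except in Lemma~\ref{lem:nojump}. Let $d_j$ be the duration of $j$ in the reference schedule. The \emph{territory} $A_j$ is the image of its execution interval under $t\mapsto(1+20\ep)t+2\ep$. The \emph{core} of $j$ is the interval of length $d_j$ with the same center as $A_j$.

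A plan is \emph{timely} if it accepts the same jobs as $C^*$ and $e_j\leq\sup A_j+\ep$ for each of them. This implies $e_j\leq C^*_j+25\ep$. It therefore suffices to construct a $B$-bounded coarse solution from timely plans.

Fix a \emph{scale} $\rho\in(0,\ep]$ and let $W_t=(t-\rho,t+\rho)$. Job $j$ \emph{covers} $t$ if $W_t\subseteq A_j$. Its \emph{claim} at $t$ is
\[
\omega_j(t)=\begin{cases}1&\text{if $j$ covers $t$,}\\ (1-\ep)\,|A_j\cap W_t|/(2\rho)&\text{otherwise.}\end{cases}
\]
Let $\omega_c(i,t)$ be the total claim of the jobs of chain $c$ that run on class $i$. Territories on one machine are disjoint, and so are territories in one chain. This gives the following property.
\begin{itemize}
\item[($*$)] The jobs of one machine, or of one chain, have total claim at most $1$ at time $t$. The total is at most $1-\ep$ unless one of them covers $t$, in which case the others claim nothing.
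\end{itemize}

The first lemma coarsens a single chain while staying within its claims in expectation.

\begin{lemma}\label{lem:smooth}
For every constant scale $\rho$ there are constants $\eta(\rho)$ and $D(\rho)\leq\ep\rho/10$, both reciprocals of integers, with the following property. Let all periods have length $D=D(\rho)$ and let $\delta$ divide $\ep^2D$. Then every chain $c$ has a distribution over timely plans, regular for $\eta(\rho)$, whose expected load on class $i$ at time $t$ is at most $\omega_c(i,t)$. In these plans every block of duration at most $\ep D$ is shared.
\end{lemma}

\begin{proof}
Let $g=\ep\rho/10$, $\mu=\ep^2g^2/4$, $M=\lceil4/\mu\rceil$ and $\xi=g/(2M)$. Choose $D\leq\xi$ and $\eta\leq\xi^{M+1}$. Note that $D\leq\mu$.

\emph{Pieces.} Each job with $d_j>\mu$ is a \emph{long piece}. The other jobs that start in a common interval $[r\mu,(r+1)\mu)$ are consecutive in the chain and form a \emph{short piece}, which spans time at most $2\mu$. There are at most $M$ pieces. Let the $k$th have size $v_k$ and total reference duration $\tau_k$.

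\emph{Classes.} A long piece keeps its class. Each short piece independently picks one of its jobs $j$, with probability $p_j/v_k$, and takes the class of $j$. The resulting duration $y_k$ of piece $k$ has mean $\tau_k$. Condition each short piece on $y_k\leq\tau_k/\ep$, an event of probability at least $1-\ep$. The $y_k$ remain independent, with means $\bar y_k\leq\tau_k$ and total variance at most $(2\mu/\ep)\sum_k\tau_k\leq\ep g^2$. By Kolmogorov's inequality, with probability at least $1-\ep$,
\[
\Big|\sum_{l\leq k}(y_l-\bar y_l)\Big|\leq g\quad\text{for all }k.
\]
Condition on this event too. Now $\sum_ky_k\leq2$, and a short piece picks $j$ with probability at most $(1-\ep)^{-2}p_j/v_k$.

\emph{Blocks.} For some $r\in\{1,\dots,M+1\}$, no piece has size strictly between $\xi^{r+1}P_c$ and $\xi^rP_c$. Call a piece \emph{major} if its size is at least $\xi^rP_c$. The largest piece is major. The other pieces together have at most $M\xi=g/2$ times the size of any major piece. Append each of them to the preceding major piece, or to the head if there is none. Each major piece $k$ thus becomes a block of size at least $\eta P_c$ and duration $z_k\leq(1+g/2)y_k$.

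\emph{Intervals.} Draw one shift $X$ uniformly from $[-(1-\ep)\rho,(1-\ep)\rho]$. Let $a_k$ be the start of the core of the first job of piece $k$. The block of major piece $k$ has \emph{ideal start} $a_k+Y_k+X$, where
\[
Y_k=\sum_{l<k}(y_l-\bar y_l)+\sum_{l<k,\ l\text{ major}}(z_l-y_l)+2Dk .
\]
Each of the three terms has absolute value at most $g$. If $z_k\leq\ep D$, the block is shared and takes the period containing its ideal start. Otherwise it is private and takes the slots that meet the interval of length $z_k$ beginning at its ideal start.

Cores are disjoint, so $a_{l+1}\geq a_l+\tau_l$ for all $l$. Hence the next block has its ideal start at least $z_k+2D$ later, and the intervals are disjoint and in order. The plan is therefore regular.

\emph{Load of a short piece.} Fix everything except $X$, whose density is $1/(2(1-\ep)\rho)$. A shared block puts load $z_k/D$ at $t$ for a set of shifts of length at most $D$. A private block puts load $1$ at $t$ for a set of shifts of length at most $z_k+2\delta\leq(1+2\ep)z_k$. In both cases the expected load is at most $(1+3\ep)y_k/(2(1-\ep)\rho)$. When the piece picks $j$ we have $y_kp_j/v_k=d_j$. So this choice contributes at most
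\[
\frac{1+3\ep}{(1-\ep)^3}\cdot\frac{d_j}{2\rho}\leq(1-\ep)\frac{|A_j|}{2\rho}
\]
to the expected load on the class of $j$. Since $z_k,D\leq g$, the block can contain $t$ only if $|t-a_k|\leq\rho-5g$. All territories of the piece lie within $g$ of $a_k$. For such $t$ they therefore lie in $W_t$, and the right side equals $\omega_j(t)$.

\emph{Load of a long piece $j$.} Let $I$ be the interval of length $(1+4\ep)d_j$ with the same center as $A_j$. The interval of the block lies in $I+Y_k+X$. Given $Y_k$, the point $t-Y_k-X$ is uniform on a subinterval of $W_t$. So the block contains $t$ with probability at most $|I\cap W_t|/(2(1-\ep)\rho)$. There is nothing to prove if $j$ covers $t$ or if $W_t$ misses $I$. Otherwise $W_t$ contains one of the two parts of $A_j\setminus I$, each of length $8\ep d_j$. Then $|A_j\cap W_t|\geq(1+7\ep)|I\cap W_t|$, and the probability is at most $\omega_j(t)$.

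In both cases the block ends at most $\rho$ after the territory of its first job ends, so the plan is timely.
\end{proof}

For a constant number of chains no randomness is needed, provided that we may choose the scale.

\begin{lemma}\label{lem:few}
For every constant $H\geq1$ there is a finite list of triples $(\rho,\delta,\sigma)$, depending only on $\ep$ and $H$, with $\rho\leq\ep/2$ and $\delta$ dividing $\ep^2D(\rho)$, such that the following holds. For every reference schedule and every set $\mathcal H$ of at most $H$ chains, there is a triple in the list for which every $\mathcal G\subseteq\mathcal H$ has timely plans with these properties.
\begin{itemize}
\item[(a)] All blocks are private and use speeds of at least $\sigma$. The total overrun is at most $\ep$.
\item[(b)] Let $u_i(t)$ be the total load. Let $\Pi$ be a period of length $D(\rho)$, and let $h=\inf_{t\in\Pi}\sum_{c\in\mathcal G}\omega_c(i,t)$ at scale $\rho$. Then $u_i(t)\leq\lceil h\rceil$ on $\Pi$, and the average of $u_i$ over $\Pi$ is at most $h$.
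\end{itemize}
\end{lemma}

\begin{proof}
\emph{The triple.} The jobs of $\mathcal H$ have total duration at most $2H$. Let $V_k$ be the total size of those on classes greater than $k$. Summing a geometric series for each job gives $\sum_kV_k/s_k\leq2H/\ep$. So $V_k\leq\ep s_k/4$ for some $k\leq8H/\ep^2$. Put $\sigma=s_k$.

For any scale $\rho$, fix $\delta(\rho)$ dividing $\ep^2D(\rho)$ such that $2H(k+1)\delta(\rho)/D(\rho)\leq\ep\sigma/4$, and let $\nu(\rho)=\ep\sigma\delta(\rho)/(8H)$. Set $\rho_1=\ep/2$ and $\rho_{r+1}=\ep\nu(\rho_r)$. The ranges $(\nu(\rho_r),\rho_r/\ep]$ are disjoint. So for some $r\leq\lceil8H/(\ep\sigma)\rceil$, the jobs of $\mathcal H$ with duration in the $r$th range have total duration, and hence total size, at most $\ep\sigma/4$. Take $\rho=\rho_r$ and the corresponding $D,\delta,\nu$.

Call these jobs and the jobs counted in $V_k$ \emph{riders}. Every other job is \emph{long}, with $d_j>\rho/\ep$, or \emph{tiny}, with $p_j\leq d_j\leq\nu$. From now on we consider only the jobs of $\mathcal G$.

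\emph{Reserving machines.} A long job forms a block on its own class, using the periods that meet its core. These periods are at distance at least $9\rho$ from the ends of its territory, so the job covers every time in them.

A tiny job $j$ is \emph{active} in a period if $A_j\subseteq W_t$ for all $t$ in that period. Its claim there is the constant $(1-\ep)(1+20\ep)d_j/(2\rho)$. Its active periods have total length at least $2\rho-|A_j|-2D\geq2(1-\ep)\rho$, so the claim integrates to at least $d_j$ over them. These periods lie within $\rho$ of $A_j$. In particular, they come after the blocks of earlier long jobs of the chain and before those of later ones.

Fix a period, and let $x_{ci}$ be the total claim of the active jobs of chain $c$ on class $i$. Form a bipartite multigraph with $\lfloor x_{ci}D/\delta\rfloor$ edges between $c$ and $i$. By ($*$), chains have degree at most $D/\delta$. Split class $i$ into $\lceil\sum_cx_{ci}\rceil$ vertices of degree at most $D/\delta$. By K\H{o}nig's theorem the edges split into $D/\delta$ matchings, one for each slot of the period. An edge $ci$ reserves that slot on class $i$ for chain $c$, and \emph{offers} work $\delta s_i$. The number of long blocks on class $i$ in the period, plus $\sum_cx_{ci}$, is at most $h$. This proves (b).

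Rounding down loses at most $(k+1)\delta$ offered work per chain and period, and so at most $\ep\sigma/4$ in total.

\emph{Filling the slots.} Consider a maximal run of consecutive jobs of a chain with no long job, together with the slots reserved for its tiny jobs. Call a slot \emph{full} once its jobs have total size at least the work it offers. In chain order, put each tiny job $j$ into the first slot that is not full, provided that such a slot exists and ends by $\sup A_j+\rho$. Otherwise declare $j$ a rider.

Let $j$ be the last job of the run declared a rider in this way. At that moment, the slots of the run were full in all periods where $j$ or an earlier job of the run is active. These slots offer at least the total size of the tiny jobs up to $j$, less the rounding loss. So the new riders have total size at most the rounding loss.

Each nonempty slot is a block. Append every rider to the block of the last earlier non-rider in its chain, or to the head if there is none. The plans are timely. The riders have total size at most $3\ep\sigma/4$. Tiny jobs overfill each of at most $2H/\delta$ slots by at most $\nu$, for a total of $\ep\sigma/4$. All speeds used are at least $\sigma$, so the overrun is at most $\ep$.
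\end{proof}

We now distinguish two kinds of instances. Class $a$ is an \emph{$R$-jump} if
\[
m_a\geq R\cdot\max\{1,U_{a-1}/s_a\}.
\]
If no class up to $i$ is an $R$-jump, then
\begin{equation}\label{eq:growth}
U_k\leq(R+1)U_{k-1}\ \text{ for }1\leq k\leq i,\qquad\text{and}\qquad U_i\leq(R+1)^{i+1}.
\end{equation}
When a fast class is a jump, the chains that depend on scarce machines are either few or small enough to run early on that class.

\begin{lemma}\label{lem:jump}
There is a constant $R$ such that, for every constant $L$, Theorem~\ref{thm:structure} holds for the instances in which some class $a\leq L$ is an $R$-jump.
\end{lemma}

\begin{proof}
Use scale $\ep$, and let $\eta=\eta(\ep)$, $D=D(\ep)$ and $\delta_0=\ep^2D$. Identify each of the $S=2/\delta_0$ slots with its left endpoint. Put
\[
\beta=\ep^2\eta/40,\qquad k_0=\lceil12S/(\ep\beta)\rceil,\qquad R=2^{k_0}X_0,
\]
where the constant $X_0\geq2S/\beta$ satisfies
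\begin{equation}\label{eq:union}
S\sum_{k\geq0}\exp\big(-\ep^2X_0(1+\ep)^{k/2}/20\big)<1/2 .
\end{equation}
Let $a$ be the first $R$-jump and let $Z=\max\{1,U_{a-1}/s_a\}$. By (\ref{eq:growth}), $Z$ is bounded by a constant.

\emph{Scarce pairs.} A chain \emph{holds} the pair $(i,t)$ if one of its jobs on class $i$ covers $t$. Let $v_i(t)$ be $m_i$ minus the number of holders. By ($*$), the other chains claim at most $(1-\ep)v_i(t)$ there. For $i\geq a$ let $r_i=(1+\ep)^{(i-a)/2}$, so that $s_i/s_a=r_i^{-2}$. Given a threshold $X$, call $(i,t)$ \emph{scarce} if $i<a$ or $v_i(t)\leq Xr_i$.

We claim that some $X\in\{2^kX_0Z:0\leq k<k_0\}$ satisfies
\begin{equation}\label{eq:scarce}
\frac1X\sum_{(i,t)\text{ scarce}}v_i(t)\frac{s_i}{s_a}\leq\beta .
\end{equation}
The pairs with $i<a$ contribute at most $SZ/X\leq\beta/2$. A pair with $i\geq a$ contributes $v_i(t)/(r_i^2X)$, and only when $X\geq v_i(t)/r_i$. Over all candidates $X$ this sums to at most $2/r_i$. Since $\sum_{i\geq a}1/r_i\leq3/\ep$, these pairs contribute at most $6S/(\ep k_0)\leq\beta/2$ for an average candidate. This proves the claim. Fix such an $X$. It is bounded by a constant, and $X\leq RZ\leq m_a$.

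\emph{Choosing plans.} Take the distributions of Lemma~\ref{lem:smooth}. Call a plan \emph{bad} if it loads a scarce pair that its chain does not hold, and let $\pi_c$ be the probability that the plan of $c$ is bad. Any positive load of a regular plan on class $i$ is at least half the duration of a block, and hence at least $\eta P_c/(2s_i)$. Markov's inequality and (\ref{eq:scarce}) give
\begin{equation}\label{eq:bad}
\sum_c\pi_cP_c\leq\frac2\eta\sum_{(i,t)\text{ scarce}}s_iv_i(t)\leq\frac{\ep^2s_aX}{20}.
\end{equation}
In particular, the sum of $\pi_c$ over the chains with $P_c>\ep s_a$ is at most $\ep X/20$. Declare special those of them with $\pi_c>1/2$. There are at most $\ep X/10$ special chains.

Draw a plan independently for every other chain. If $P_c>\ep s_a$, condition on the plan not being bad. This raises each expected load by at most $\pi_c$, because loads lie in $[0,1]$. If $P_c\leq\ep s_a$, replace a bad plan by the early plan.

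The early plans have level at least $a$. By (\ref{eq:bad}) and $X\leq m_a$, their total size is at most $\ep m_as_a$ with probability at least $3/4$. In that case (C3) holds.

At a pair that is not scarce, write $v=v_i(t)>Xr_i$. The non-special chains that do not hold it have expected load at most $(1-\ep)v+\ep X/20$. By (\ref{eq:chernoff}), their load exceeds $(1-\ep/2)v$ with probability at most $\exp(-\ep^2v/20)$. By (\ref{eq:union}), we can fix an outcome in which this happens nowhere and (C3) holds.

\emph{Adding the special chains.} Give them plans by Lemma~\ref{lem:few}, with triple $(\rho,\delta,\sigma)$. Refine the slots to length $\delta\delta_0$, keep periods of length $D$, and set $b_i\equiv m_i$. We check (C1) in each of the old slots.

At a pair that is not scarce, the total load is at most
\[
(m_i-v)+(1-\ep/2)v+\ep X/10\leq m_i .
\]
At a scarce pair $(i,t)$ with $q$ non-special holders, the non-special load is at most $q$, because no plan is bad. For $t'$ in the slot we have $(t'-\rho,t'+\rho)\subseteq(t-\ep,t+\ep)$. So at scale $\rho$ the special chains claim nothing at $t'$ on the machines of these $q$ holders. Their total claim is at most $m_i-q$, and by Lemma~\ref{lem:few}(b) so is their load. Thus (C1) holds. Conditions (C2), (C4) and (C5) are immediate, and all parameters are bounded by constants.
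\end{proof}

Without a jump, a constant fraction of the chains in a wide range of sizes can run early on faster machines. This frees a constant fraction of each of the fast classes that has many machines.

\begin{lemma}\label{lem:nojump}
For every constant $R$ there is a constant $L$ such that Theorem~\ref{thm:structure} holds for the instances in which no class $i\leq L$ is an $R$-jump.
\end{lemma}

\begin{proof}
None of the constants defined below depends on $L$, and each has finitely many possible values. We take $L$ larger than every index at which we apply (\ref{eq:growth}).

In $C^*$, a chain does less than $s_i$ work on the classes greater than $i$. Hence
\begin{equation}\label{eq:volume}
\sum_{c:\,P_c\geq2s_i}P_c\leq2U_i .
\end{equation}
By (\ref{eq:growth}) and (\ref{eq:volume}), for each constant $x>0$ the number of chains larger than $x$ is at most a constant $H(x)$.

\emph{Constants.} Fix $q$ with $2s_q\leq\ep s_1$, and let $\theta=\ep/(400(R+1)^q)$. Choose $Q$ so that
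\begin{equation}\label{eq:Q}
\theta Q\geq2(H(\ep)+4)\qquad\text{and}\qquad\sum_{i\geq0}\frac{10}\theta\exp\big(-\theta^2Q(i+1)/10\big)\leq\frac\ep4 .
\end{equation}
Class $i$ is \emph{thick} if $m_i\geq Q(i+1)$, and \emph{thin} otherwise. The thin classes have total speed at most the constant $\Gamma=Q\sum_i(i+1)s_i$.

Define constants $\ep=\gamma_0>\gamma_1>\cdots>0$ so that
\begin{equation}\label{eq:sequence}
\gamma_{k+1}\leq\min\{\ep\delta\sigma,\ \gamma(\delta,\eta(\rho))\}
\end{equation}
for every triple $(\rho,\delta,\sigma)$ in the list of Lemma~\ref{lem:few} for $H(\gamma_k)$. Given $k$, a chain is \emph{heavy} if $P_c>\gamma_k$, \emph{light} if $P_c\leq\gamma_{k+1}$, and \emph{middle} otherwise.

\emph{Removing middle chains from thin classes.} Let $J=\lceil2\Gamma/\ep\rceil$, and fix $L_0$ with $2s_{L_0}\leq\gamma_J$. Suppose first that all classes up to $L_0$ are thin. By (\ref{eq:volume}), the chains larger than $\gamma_J$ have total size at most $2\Gamma$. So for some $k<J$ the middle chains have total size at most $\ep$, and their number is bounded by a constant. Make them special, with plans consisting of a head only, and disregard them from now on.

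Otherwise some class $a\leq L_0$ is thick. The thin classes do at most $\Gamma$ work. So for some $k<\lceil\Gamma/(\ep s_{L_0})\rceil$, the jobs of middle chains on thin classes have total size at most $\ep s_a$. Add one auxiliary machine of class $a$ to the reference schedule, and move these jobs to it in order of start time. When moving a job $j$ that starts at $t$, delay all other jobs that start at or after $t$ by $p_j/s_a$. The schedule stays feasible, and the total delay is at most $\ep$. The auxiliary machine is used only to define claims and is not counted in $m_a$.

In both cases $k$ is bounded by a constant, and no remaining middle chain has a claim on a thin class.

\emph{Choosing plans.} Let $(\rho,\delta,\sigma)$ be the triple of Lemma~\ref{lem:few} for the heavy chains. Use scale $\rho$ and slot length $\delta$, and let $\eta=\eta(\rho)$ and $D=D(\rho)$. Let $K$ be least with $s_K\leq\min\{\sigma,\eta\gamma_{k+1}/2\}$. Call a chain \emph{eligible} if $\rho s_K<P_c\leq\ep$.

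Each eligible chain independently takes its early plan with probability $\theta$. Each middle or light chain that does not do so independently takes a plan from Lemma~\ref{lem:smooth}. The set $\mathcal G$ of heavy chains that are not early is made special and receives plans from Lemma~\ref{lem:few}. Heavy and middle chains then use only classes up to $K$.

We will fix an outcome for the heavy and middle chains. The light chains keep their distributions, and they are always counted by their expectations. Then (C4) holds, and (C5) follows from (\ref{eq:sequence}).

\emph{Condition (C3).} Let $E_\ell$ be the total size of the non-special early plans of level at most $\ell$. Eligible chains have level at most a constant $\ell^*$, so it suffices to consider $\ell\leq\ell^*$. A chain of level at most $\ell$ is larger than $2s_{\ell+q}$. By (\ref{eq:volume}) and (\ref{eq:growth}),
\[
\E E_\ell\leq2\theta U_{\ell+q}\leq\ep U_\ell/200,\qquad \mathrm{Var}\,E_\ell\leq\ep\,\E E_\ell .
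\]
For each $r\geq0$, take the largest $\ell\leq\ell^*$ with $2^r\leq U_\ell<2^{r+1}$, if there is one. Chebyshev's inequality gives $\Pr[E_\ell>\ep2^r]\leq2^{-r}/90$. Since $E_\ell$ is nondecreasing in $\ell$, (C3) fails with probability at most $1/45$.

It remains to define the periods and capacities. There are three cases.

\emph{Classes $i>K$, and thin classes with $s_i<\sigma$.} Only light chains use these classes. With $D_i=D$ and $b_i\equiv m_i$, condition (C1) follows from ($*$).

\emph{Thin classes with $s_i\geq\sigma$.} Set $D_i=\delta$ and $b_i\equiv m_i$. By (\ref{eq:sequence}), a block of a light chain has duration at most $\ep\delta$ here. Lemma~\ref{lem:smooth} therefore made it a shared block in a period $\Pi$ of length $D$. Let $z$ be the expected load of these blocks in $\Pi$, and let $\bar u$ be the average over $\Pi$ of the load $u_i$ of $\mathcal G$. By ($*$) and Lemma~\ref{lem:few}(b), we have $u_i(t)\leq m_i$ and $z+\bar u\leq m_i$.

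If $z>0$, move each such block to a random slot $t$ of $\Pi$, chosen with probability proportional to $m_i-u_i(t)$. The plans stay regular and timely. Their expected load at $t$ becomes
\[
z\cdot\frac{m_i-u_i(t)}{m_i-\bar u}\leq m_i-u_i(t),
\]
which gives (C1).

\emph{Thick classes $i\leq K$.} Set $D_i=D$, and let $b_i(t)$ be the total load rounded up, so that (C1) holds. Only these classes contribute to the excess. Fix $i$ and $t$. Let $\Lambda$ be the total claim of $\mathcal G$ plus the load of the middle and light chains. It is a sum of independent variables in $[0,1]$, one per chain, and $b_i(t)\leq\Lambda+2$ by Lemma~\ref{lem:few}(b).

We bound $\E\Lambda$ by summing claims over the at most $m_i+1$ machines of the reference schedule. A machine on which no job covers $t$ contributes at most $1-\ep\leq1-\theta$. A covering job has size greater than $\rho s_K$. So either its chain is eligible, and the machine contributes at most $1-\theta$, or its chain is one of the at most $H(\ep)$ chains larger than $\ep$. By (\ref{eq:Q}),
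\[
\E\Lambda\leq(1-\theta)(m_i+1)+H(\ep)\leq m_i-3-\theta m_i/2 .
\]
For $x\geq\theta m_i/2$, inequality (\ref{eq:chernoff}) gives $\Pr[\Lambda\geq\E\Lambda+x]\leq e^{-\theta x/5}$. Therefore
\[
\E\,(b_i(t)-m_i+1)^+\leq\int_{\theta m_i/2}^\infty e^{-\theta x/5}\,dx=\frac5\theta\,e^{-\theta^2m_i/10}.
\]
Integrating over $t$ and using (\ref{eq:Q}), the expected excess is at most $\ep/4$. So (C2) fails with probability at most $1/4$, and some outcome satisfies both (C2) and (C3). All parameters of the resulting solution are bounded by constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $R$ from Lemma~\ref{lem:jump}, and then $L$ from Lemma~\ref{lem:nojump}. Every instance is covered by one of the two lemmas. Let $B$ be the larger of their two bounds.
\end{proof}

\subsection{Linear Program}

The algorithm enumerates the grid, $\eta$, the capacities, and the special chains with their plans, subject to $B$-boundedness, (C2) and (C4). A plan has at most $2B$ blocks, so each chain has polynomially many plans, and the enumeration is polynomial.

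The \emph{type} of a big early or regular plan is its vector with every positive entry rounded down to a power of $1+\ep$. Big plans use at most $N(\gamma)$ coordinates, and their positive entries lie in $[\eta\gamma/2,1]$. So the number of types is a constant. The algorithm also enumerates the number $n_\tau$ of non-special chains that use a big plan of each type $\tau$.

For each choice, form a bipartite multigraph. On one side are the non-special chains, each with demand $1$. On the other side are the types, with demands $n_\tau$, and one vertex $o$ whose demand balances the two sides. Each big plan is an edge from its chain to its type, and each small plan is an edge from its chain to $o$.

The linear program gives the edges nonnegative values that sum to the demand at each vertex, and it minimizes the total cost. It also imposes (C1) and (C3), counting each big plan by its type. By Theorem~\ref{thm:structure}, and in particular (C5), some choice has a solution of cost at most $\sum_jf_j(C^*_j)$, special chains included. We keep the cheapest solution found.

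To \emph{rescue} a small plan is to move all its accepted jobs to the head and to stop counting its vector. This does not increase its cost. A chain that ends up with a rescued plan becomes special.

\begin{lemma}\label{lem:round}
In polynomial time, we can rescue plans of total size at most $2\ep$ and make the solution integral, without increasing its cost or any coordinate of the total vector of the small plans.
\end{lemma}

\begin{proof}
Replace (C1) and (C3) by equations that fix the total vector of the small plans at its current value. Compute a cheapest vertex of this polytope, and let $F$ be the graph of its fractional edges. For each component of $F-o$ that has edges of $F$ to $o$, mark one of these edges of largest size. Rescue the unmarked edges of $F$ at $o$.

Each unmarked edge of size at least $P$ lies on a cycle of $F$ with the marked edge of its component. Alternately increasing and decreasing values along this cycle preserves the demands. It affects only the $N(P)$ coordinates available to plans of size at least $P$. These directions are linearly independent, since each has its own unmarked edge. If there were more than $N(P)$ of them, some nonzero combination would preserve all equations, which is impossible at a vertex. Grouping sizes by powers of two, (\ref{eq:gamma}) shows that the rescued plans have total size at most $\ep$.

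Now freeze all edges outside $F$. Fix the total vector of the unrescued small plans at its current value, and compute a cheapest vertex again. The demands are integers, so every fractional edge lies on a simple cycle of fractional edges. Such a cycle meets only one component of $F-o$, and so contains at most one marked edge. The same argument shows that at most $N(P)$ marked edges of size at least $P$ are still fractional. Rescue the fractional marked edges, whose total size is again at most $\ep$.

Every fractional edge at $o$ is now rescued. By the integrality of the transportation polytope, we can round the fractional edges without raising the cost, keeping the demands and the integral edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Lemma~\ref{lem:round}, each chain has one plan and the special chains have total overrun at most $4\ep$. Conditions (C1) and (C3) hold when big plans are counted by their types. Types record private loads exactly, and understate the other entries by a factor of at most $1+\ep$. So both conditions hold for the true vectors once all job sizes are divided by $1+\ep$.

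Apply Lemma~\ref{lem:realize}, and stretch time by $(1+\ep)^2$ to restore the sizes and speeds. Every accepted job then has $C_j\leq e_j-25\ep+c\ep$ for an absolute constant $c$. The makespan is at most $1+c\ep$. Moreover, $\sum_jf_j((C_j-c\ep)^+)$ is at most the cost of the plans, which is at most $\sum_jf_j(C^*_j)$.
\end{proof}

\section{{\sc Minimum Makespan}}\label{sec:makespan}

Release dates become deadlines when time is reversed, and deadlines are a special case of the costs in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:makespan}]
Let $r_j\geq0$ be the release dates, and reverse every chain. Schedules of the original instance with makespan at most $T$ correspond to schedules of the reversed chains, without release dates, in which $C_j\leq T-r_j$ for all $j$. Apply Theorem~\ref{thm:main} with $f_j(t)=0$ for $t\leq T-r_j$ and $f_j(t)=1$ otherwise.

If $T$ is at least the optimum, the output has cost zero. It then processes every job, with $C_j\leq(1+\ep)T-r_j$. Reversing it within $[0,(1+\ep)T]$ gives a feasible schedule. With largest speed $1$, the optimum lies between $\max_j(r_j+p_j)$ and $n+1$ times this value. Trying values of $T$ in this range that increase by factors of $1+\ep$ gives the ratio $(1+\ep)^2$. Rescaling $\ep$ proves the theorem.
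\end{proof}

\section{{\sc Minimum Weighted Completion Time}}\label{sec:sum}

Following Sitters~\cite{sitters}, we divide time into rapidly growing phases and solve each phase from scratch.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Scale time so that every job takes at least one unit on a fastest machine, and let $C^*$ be an optimal schedule. Let $k=1/\ep$, fix $a\in\{0,\dots,k-1\}$, and put $T_r=k^{a+(r-1)k}$. Then $T_0\leq\ep\leq\ep C^*_j$ for all $j$. Let $z$ be least such that $T_z$ is at least the time needed to run all jobs on a fastest machine. The value of $z$ is polynomial in the input length.

For $1\leq r\leq z$ define
\[
g_r(t)=\begin{cases}(t-T_{r-1})^+&\text{if }t\leq T_r,\\ 4T_r&\text{otherwise.}\end{cases}
\]
Apply Theorem~\ref{thm:main} to the whole instance, with horizon $T_r$, accuracy $k^{-k}$ and costs $w_jg_r$. This gives a partial schedule $C^r$ of makespan at most $T_r+T_{r-1}$. Write $t^r_j=(C^r_j-T_{r-1})^+$. Comparing with the jobs that $C^*$ completes by time $T_r$, we obtain
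\begin{equation}\label{eq:phase}
\sum_jw_jg_r(t^r_j)\leq\sum_jw_jg_r(C^*_j).
\end{equation}

Run $C^1,\dots,C^z$ one after another, and then run all jobs on a fastest machine in chain order. Keep only the first copy of each job. Every phase processes prefixes of chains, so the result is feasible. Phase $r$ starts by time $2T_{r-1}$.

If $j$ first appears in phase $r\leq z$, then $t^r_j\leq T_r$ and
\[
C_j\leq3T_{r-1}+t^r_j\leq4T_{r-1}+g_r(t^r_j).
\]
For $r\geq2$, the term $4T_{r-1}$ equals $g_{r-1}(t_j^{r-1})$, since phase $r-1$ rejected $j$. If $j$ first appears in the final run, then $C_j\leq3T_z\leq g_z(t^z_j)$. In all cases $C_j\leq4T_0+\sum_rg_r(t^r_j)$.

Let $T(j)$ be the largest $T_r$ below $C^*_j$. Then $\sum_rg_r(C^*_j)\leq C^*_j+4T(j)$. Summing (\ref{eq:phase}) over $r$ gives
\[
\sum_jw_jC_j\leq\sum_jw_j\big((1+4\ep)C^*_j+4T(j)\big).
\]
As $a$ varies, $T(j)$ runs through $k$ distinct powers of $k$ below $C^*_j$, so its average is at most $2\ep C^*_j$. The best of the $k$ choices of $a$ therefore has ratio at most $1+12\ep$. Rescaling $\ep$ proves the theorem.
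\end{proof}

\section{Conclusion}

Chains on related machines can be scheduled within any fixed factor greater than one of the optimum, for both the makespan and the weighted completion time. In the makespan schedules produced, each chain changes machines only a constant number of times. The exponent of the running time grows very quickly as $\ep$ decreases, and we do not know whether it can be made independent of $\ep$. Our proof moves entire chains to the start of the schedule. For this reason it does not cover tree precedence constraints, or weighted completion time with release dates.

\end{document}
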